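\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frm{{\mathfrak m}}
\newcommand\frh{{\mathfrak h}}
\newcommand\vol{\mathrm{vol}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\diag{\mathrm{diag}}

\begin{document}
\title[Central vectors, nilsolitons and the Laplacian flow]{Central vectors, nilsolitons and the\\
Laplacian flow of closed $\mathrm{G}_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Fino and Manero on closed
$G_2$-structures inducing nilsolitons and on their Laplacian flow. Both the classification
and the flow are controlled by contracting the $G_2$ form with central vectors. For the flow
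this gives one differential inequality, which proves long time existence and convergence to
a flat metric for every left invariant closed $G_2$-structure on a simply connected
nilpotent Lie group. We also settle the case left open in the classification.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a $7$-manifold is given by a $3$-form which, in a suitable local
coframe, reads
\begin{equation}\label{phi}
\varphi=-e^{124}+e^{135}+e^{167}-e^{236}+e^{257}+e^{347}-e^{456}.
\end{equation}
Such a coframe is called \emph{adapted}. Declaring it orthonormal and positive defines a
metric $g_\varphi$ and an orientation. When $d\varphi=0$, Bryant's \emph{Laplacian flow}
\cite{Br} is the system
\begin{equation}\label{flow}
\tfrac{d}{dt}\varphi(t)=\Delta_t\varphi(t),\qquad d\varphi(t)=0,\qquad \varphi(0)=\varphi,
\end{equation}
where $\Delta_t$ is the Hodge Laplacian of $g(t)=g_{\varphi(t)}$.

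Conti and Fern\'andez \cite{CF} found the twelve nilpotent Lie algebras
$\frn_1,\dots,\frn_{12}$ that carry a closed $G_2$ form. Starting from this list,
Fern\'andez, Fino and Manero \cite{FFM} proved that, among those of step $2$ or $3$, exactly
$\frn_2$, $\frn_4$, $\frn_6$ and $\frn_{12}$ carry one whose metric is a nilsoliton. They also
showed that the flow of each of their four examples has a unique left invariant solution,
that it exists for all $t\ge0$, and that its metrics converge to a flat metric modulo
diffeomorphisms. For the classification they write down the general closed $3$-form on each
algebra and solve polynomial systems, of up to $42$ equations, in its coefficients. For the
flow they solve each example by an ansatz and compute the curvature of the solution.

In this paper we prove these results without those computations. We use the fact that the
contraction of a closed form with a central vector is closed. In Section~\ref{sec:class}
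this excludes $\frn_3$ by a parity argument, and $\frn_5$, $\frn_7$ by comparing the lengths of
two $1$-forms (Theorem~\ref{thm:class}). In Section~\ref{sec:flow} it gives
$|\tau|^2\le 2|d\tau|$ for the torsion form $\tau$, and hence
\[
\tfrac{d}{dt}|\tau|^2\le-\tfrac16|\tau|^4 .
\]
Since $|\tau|$ is the norm of the Lie bracket, long time existence and convergence follow at
once. This holds for \emph{every} left invariant closed $G_2$ form on a simply connected
nilpotent Lie group (Theorem~\ref{thm:flow}). No explicit solution is needed, but for
completeness we recover those of \cite{FFM}, with their maximal intervals, in
Proposition~\ref{prop:explicit}.

Section~\ref{sec:higher} is a supplement on which the preceding proofs do not depend. There we
remove the restriction on the step. This includes the algebra $\frn_{10}$, which was left open
in \cite{FFM} and is listed as open in \cite{La4,Ni}.

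The closest earlier work on the flow is Lauret's \cite{La3}. He proves long time existence and
decay of the torsion on almost abelian Lie groups, which covers $\frn_2$ and $\frn_6$, by
computing the bracket flow. Lemma~\ref{lem:evol} below is the left invariant form of Bryant's
formula for the second derivative of the volume \cite[\S6]{Br}. Deducing convergence of metrics
from convergence of brackets is an idea of Lauret \cite{La2}, also used in \cite{FFM}. The
closed form $\iota_Z\varphi$ attached to a central vector or an infinitesimal symmetry $Z$ has
been exploited in \cite{CF,PR,Fo} and, for Laplacian solitons on unimodular Lie algebras, in
\cite{FRS}. We have not found it used to bound the torsion along the flow. The four examples and
the nilsoliton bases are taken from \cite{FFM} and are checked again here. The families used in
Proposition~\ref{prop:explicit} for $\frn_2,\frn_4,\frn_6$, and their torsion, appear in
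Nicolini's paper \cite{Ni}.

\section{Preliminaries on nilsolitons and $G_2$ forms}\label{sec:prelim}

Throughout, $\frn$ is a $7$-dimensional nilpotent Lie algebra and $N$ is its simply connected
Lie group. Left invariant tensors on $N$ are identified with tensors on $\frn$. We describe
$\frn$ by the list $(de^1,\dots,de^7)$. Monomials in an orthonormal coframe have norm one.
Two elementary facts will be used repeatedly:
\begin{itemize}
\item every $6$-form on $\frn$ is closed, because $\frn$ is unimodular;
\item if $Z$ is central and $\gamma$ is closed, then $\iota_Z\gamma$ is closed, by Cartan's formula.
\end{itemize}

An inner product on $\frn$ is a \emph{nilsoliton} if $\Ric=\lambda I+D$ with $\lambda\in\R$ and
$D$ a derivation. By Lauret \cite{La1}, any two nilsolitons on $\frn$ differ by an automorphism
and a scaling. So if some closed $G_2$ form induces a nilsoliton, then every nilsoliton on $\frn$
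is induced by a closed $G_2$ form. In an orthonormal basis the Ricci tensor of $\frn$ is
(see \cite{La1})
\begin{equation}\label{ric}
2\,\Ric(e_i,e_j)=\langle de^i,de^j\rangle-\sum_k\langle\iota_{e_i}de^k,\iota_{e_j}de^k\rangle .
\end{equation}

The Hodge dual of \eqref{phi} is
\[
\psi=*\varphi=e^{3567}-e^{2467}+e^{2345}+e^{1457}+e^{1346}+e^{1256}+e^{1237}.
\]
The group $G_2$ acts transitively on orthonormal pairs of vectors, and on the $4$-planes on which
$\varphi$ vanishes \cite{HL}. Moving these to $(e_6,e_7)$ and to $\langle e_2,\dots,e_5\rangle$,
we read off the following from the expressions of $\varphi$ and $\psi$.
\begin{enumerate}
\item[(a)] If $Z$ is a unit vector and $\omega=\iota_Z\varphi$, then $|\psi-\frac12\omega^2|=2$.
\item[(b)] If $z,w$ are orthonormal $1$-forms, there is a unit $1$-form $u\perp z,w$ with
\[
\varphi=u\wedge z\wedge w+u\wedge\omega_1+z\wedge\omega_2+w\wedge\omega_3 .
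\]
Here the $\omega_i\in\Lambda^2V$, $V=\{u,z,w\}^\perp$, are K\"ahler forms of orthogonal complex
structures. In particular $|\alpha\wedge\omega_i|=|\alpha|$ for all $\alpha\in V$.
\item[(c)] If $\varphi$ vanishes on a $4$-plane $P$, then
$\psi\in\pm\vol_P+\Lambda^2(P^\perp)^*\wedge\Lambda^2P^*$.
\end{enumerate}

We also need some standard identities from \cite[\S\S2, 4.6, 6.1]{Br}. A closed $G_2$ form has a
\emph{torsion form} $\tau\in\mathfrak g_2\subset\Lambda^2$, with
\begin{equation}\label{torsion}
d\psi=\tau\wedge\varphi=-*\tau,\qquad \Delta\varphi=d\tau,\qquad \mathrm{Scal}=-\tfrac12|\tau|^2 .
\end{equation}
The eigenvalues of an element of $\mathfrak g_2$ are $0,\pm i\theta_1,\pm i\theta_2,\pm i\theta_3$
with $\theta_1+\theta_2+\theta_3=0$. Let $\gamma=\gamma_1+\gamma_7+\gamma_{27}$ be the orthogonal
decomposition of a $3$-form into $G_2$-types. Then $\gamma_1=\frac17\langle\gamma,\varphi\rangle\varphi$,
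and $\gamma_7=0$ if and only if $\gamma\wedge\varphi=0$. A variation $\varphi'=\gamma$ induces
\begin{equation}\label{variation}
\psi'=*\big(\tfrac43\gamma_1+\gamma_7-\gamma_{27}\big),\qquad \vol'=\tfrac13\,\gamma\wedge\psi .
\end{equation}

On $\frn$, the trace of \eqref{ric} and the relation $d(\tau\wedge\psi)=0$ turn \eqref{torsion} into
\begin{equation}\label{norms}
|\tau|^2=\sum_k|de^k|^2,\qquad d\tau\wedge\psi=-\tau\wedge d\psi=|\tau|^2\vol ,
\end{equation}
where $\{e^k\}$ is any orthonormal coframe.

\section{Closed $G_2$ forms whose metric is a nilsoliton}\label{sec:class}

We state the classification of \cite{CF} in bases suited to our purpose. Put
\begin{align*}
\frm(p,q,b)&=(0,\,0,\,ae^{12},\,0,\,-pe^{14},\,be^{13}+qe^{24},\,be^{15}),\qquad a=p+q,\\
\frm(c)&=c\,\big(0,\,0,\,0,\,2e^{12},\,e^{13}-\sqrt3e^{23},\,-\sqrt3e^{13}-e^{23},\\
&\qquad\quad e^{16}+e^{25}-2e^{34}+\sqrt3(e^{26}-e^{15})\big).
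\end{align*}

\begin{theorem}[\cite{CF}]\label{thm:CF}
The nonabelian nilpotent Lie algebras admitting a closed $G_2$ form are, up to isomorphism,
four algebras $\frn_8,\dots,\frn_{11}$ of step $4$ or $5$ and the seven algebras of step $2$ or $3$
in the following table.
\end{theorem}

{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|l}
 &\text{structure equations}&\lambda&2D\\ \hline
\frn_2&\frm(1,0,0)&-2&(2,3,5,3,5,4,4)\\
\frn_4&\frm(0,1,1)&-\frac52&(2,3,5,4,4,7,6)\\
\frn_6&\frm(1,0,1)&-\frac52&(1,4,5,4,5,6,6)\\
\frn_{12}&\frm(\sqrt3/12)&-\frac14&\frac14(1,1,1,2,2,2,3)\\ \hline
\frn_3&(0,0,0,e^{12},e^{13},e^{23},0)&-\frac52&(3,3,3,6,6,6,5)\\
\frn_5&(0,0,\sqrt3e^{12},0,0,2e^{13},e^{14}+\sqrt3e^{25})&-\frac{13}2&(5,7,12,12,10,17,17)\\
\frn_7&(0,0,0,\sqrt2e^{12},\sqrt3e^{13},\sqrt2e^{14}+\sqrt3e^{23},2e^{15})&-8&(5,11,10,16,15,21,20)
\end{array}
\]}

Except for $\frn_{12}$, these coframes differ from those of \cite[Theorem 3.1]{FFM} only by
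permuting and rescaling. There $\frn_{12}=(0,0,0,h^{12},h^{23},-h^{13},2h^{26}-2h^{34}-2h^{16}+2h^{25})$,
and the coframe
\[
\big(\tfrac{\sqrt3}2h^2,\ h^1-\tfrac12h^2,\ h^3,\ -\sqrt3h^4,\ \sqrt3(h^5+h^6),\ h^6-h^5,\ -\sqrt3h^7\big)
\]
gives $\frm(1)$. In each row, \eqref{ric} shows that the metric $\sum(e^i)^2$ has
$\Ric=\lambda I+D$, with $D$ the diagonal derivation in the last column. So this metric is the
nilsoliton.

\begin{proposition}\label{prop:no}
No closed $G_2$ form on $\frn_3$, $\frn_5$ or $\frn_7$ induces a nilsoliton.
\end{proposition}

\begin{proof}
Otherwise some closed $G_2$ form $\varphi$ induces $\sum(e^i)^2$.

Consider first $\frn_3$, with center $P=\langle e_4,\dots,e_7\rangle$. For $Z,W\in P$ the $1$-form
$\iota_W\iota_Z\varphi$ is closed, so it vanishes on $[\frn_3,\frn_3]=\langle e_4,e_5,e_6\rangle$.
Hence $\varphi|_P=0$. By (c), $\psi$ is the sum of $\pm e^{4567}$ and of multiples of monomials
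$e^{ijkl}$ with $i,j\le3<k,l$. These monomials are closed, so
\[
*\tau=\pm\, de^{4567}=\pm(e^{12567}-e^{13467}+e^{23457}).
\]
Thus $\tau=\pm e^{34}\pm e^{25}\pm e^{16}$. Since $\pm1\pm1\pm1\neq0$, this form is not in
$\mathfrak g_2$, a contradiction.

On $\frn_5$ and $\frn_7$ the vectors $e_6,e_7$ are central, so every $de^k$ lies in the algebra $K$
generated by $e^1,\dots,e^5$. Apply (b) with $z=e^6$ and $w=e^7$. Sorting the terms of $d\varphi=0$
according to the factors $e^6,e^7$ gives
\begin{gather*}
du=0,\qquad u\wedge de^6=d\omega_3,\qquad u\wedge de^7=-d\omega_2,\\
de^6\wedge\omega_2+de^7\wedge\omega_3=u\wedge d\omega_1 .
\end{gather*}
For $\frn_5$ the $3$-forms in $dK$ are spanned by $e^{124}$ and $e^{125}$, so the second equation
forces $u\wedge e^{13}=0$. For $\frn_7$ they are spanned by $e^{123}$ and
$\sqrt2e^{125}-\sqrt3e^{134}$, so the third forces $u\wedge e^{15}=0$. As $u$ is closed, $u=\pm e^1$
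in both cases. Since $dK\subset e^1\wedge K$, the last equation has right-hand side zero.
Contracting it with $e_1$ gives
\[
(\iota_{e_1}de^6)\wedge\omega_2=-(\iota_{e_1}de^7)\wedge\omega_3 ,
\]
so $|\iota_{e_1}de^6|=|\iota_{e_1}de^7|$ by (b). But these lengths are $2$ and $1$ on $\frn_5$, and
$\sqrt2$ and $2$ on $\frn_7$.
\end{proof}

\begin{theorem}\label{thm:class}
A nilpotent Lie algebra of step $2$ or $3$ has a closed $G_2$ form inducing a nilsoliton if and only
if it is isomorphic to $\frn_2$, $\frn_4$, $\frn_6$ or $\frn_{12}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:CF} and Proposition~\ref{prop:no}, it is enough to check that the form
\eqref{phi}, which induces $\sum(e^i)^2$, is closed on $\frm(p,q,b)$ and on $\frm(c)$. On both, the
monomials $e^{124},e^{135},e^{236}$ are closed, and the others have the following differentials:
\[
\begin{array}{l|l|l}
 &\frm(p,q,b)&\frm(1)\\ \hline
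de^{167}&-qe^{1247}&e^{1237}+e^{1256}-2e^{1346}\\
de^{257}&-pe^{1247}&e^{1237}+e^{1256}-2e^{2345}\\
de^{347}&ae^{1247}+be^{1345}&-2e^{1237}+e^{1346}+e^{2345}+\sqrt3(e^{2346}-e^{1345})\\
de^{456}&be^{1345}&2e^{1256}-e^{1346}-e^{2345}+\sqrt3(e^{2346}-e^{1345})
\end{array}
\]
In each column the last entry is the sum of the first three, so $d\varphi=0$.
\end{proof}

We write $\varphi_i$ for the form \eqref{phi} on $\frn_i$, $i=2,4,6,12$. These are the four forms
of \cite{FFM}. The coframe used there is ours for $\frn_4$ and $\frn_{12}$. It is
$(e^1,e^2,-e^4,e^6,e^3,e^5,e^7)$ for $\frn_2$ and $(e^1,e^2,-e^4,e^3,e^5,e^6,e^7)$ for $\frn_6$.

\section{Long time behavior of the Laplacian flow}\label{sec:flow}

The closed $G_2$ forms on $\frn$ are an open subset of the vector space of closed $3$-forms, and
$\varphi\mapsto d\tau$ is a smooth vector field on this set. The left invariant solutions of
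\eqref{flow} are its integral curves, so each initial value has a unique maximal one. As in
\cite{FFM}, uniqueness is meant in this class.

\begin{lemma}\label{lem:center}
Every closed $G_2$ form on $\frn$ satisfies $|\tau|^2\le2|d\tau|$.
\end{lemma}

\begin{proof}
Let $Z$ be a central unit vector. Then $\omega=\iota_Z\varphi$ is closed, so
$d\tau\wedge\omega^2=d(\tau\wedge\omega^2)=0$. By \eqref{norms},
\[
|\tau|^2\vol=d\tau\wedge\big(\psi-\tfrac12\omega^2\big).
\]
Now apply (a) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:evol}
Along a left invariant solution, $\frac d{dt}|\tau|^2=\frac13|\tau|^4-2|d\tau|^2$.
\end{lemma}

\begin{proof}
By \eqref{torsion}, $|\tau|^2\vol=-2\,\tau\wedge d\psi+\tau^2\wedge\varphi$. When we differentiate
this in $t$, the terms containing $\tau'$ cancel, because $d\psi=\tau\wedge\varphi$. Since
$\tau\wedge\psi'$ and $\tau^3$ are closed,
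\[
(|\tau|^2\vol)'=-2\,\tau\wedge d\psi'+\tau^2\wedge d\tau=2\,d\tau\wedge\psi'.
\]
For $\gamma=\varphi'=d\tau$ we have $\gamma\wedge\varphi=d(d\psi)=0$, so $\gamma_7=0$. By
\eqref{norms}, $|\gamma_1|^2=\frac17|\tau|^4$. Hence \eqref{variation} gives
\[
d\tau\wedge\psi'=\big(\tfrac73|\gamma_1|^2-|\gamma|^2\big)\vol=\big(\tfrac13|\tau|^4-|d\tau|^2\big)\vol,
\qquad \vol'=\tfrac13|\tau|^2\vol ,
\]
and the formula follows.
\end{proof}

\begin{theorem}\label{thm:flow}
Let $\varphi$ be a left invariant closed $G_2$ form on a simply connected nilpotent Lie group $N$,
for instance one of $\varphi_2,\varphi_4,\varphi_6,\varphi_{12}$. Then the unique maximal left
invariant solution of \eqref{flow} is defined for all $t\ge0$, and $|\tau(t)|^2\le6/t$ for $t>0$.
There are diffeomorphisms $\Phi_t$ of $N$ such that $\Phi_t^*g(t)$ converges to a flat metric as
$t\to+\infty$, uniformly with all derivatives on compact sets.
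\end{theorem}

\begin{proof}
If $\frn$ is abelian, the solution is constant and flat. Otherwise $|\tau|>0$ by \eqref{norms}, and
the two lemmas give $\frac d{dt}|\tau|^2\le-\frac16|\tau|^4$. Therefore
\begin{equation}\label{decay}
|\tau(t)|^{-2}\ge|\tau(0)|^{-2}+t/6
\end{equation}
for all $t\ge0$ at which the solution exists.

By \eqref{norms}, the structure constants in a $g(t)$-orthonormal basis are bounded by $|\tau(t)|$.
So $|\varphi'|=|d\tau|\le C_1|\tau|^2$, with $C_1$ universal. The map $\varphi\mapsto g_\varphi$ is
smooth and equivariant under $GL(\frn)$, which acts transitively on $G_2$ forms. Hence
$|g'|\le C_2|\varphi'|$, with $C_2$ universal. All these norms are taken in $g(t)$. By \eqref{decay}
there is then a constant $C$ with
\[
e^{-Ct}g(0)\le g(t)\le e^{Ct}g(0).
\]
Thus $\varphi(t)=h_t^*\varphi(0)$, where $h_t\in GL(\frn)$ and $h_t^{-1}$ stay bounded on bounded time
intervals. So on such an interval the solution remains in a compact set of closed $G_2$ forms, and it
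extends to all $t\ge0$.

Choose linear isometries $A_t\colon\R^7\to(\frn,g(t))$ depending smoothly on $t$, and let $\mu_t$ be
the bracket of $\frn$ transported to $\R^7$ by $A_t$. By \eqref{norms} and \eqref{decay}, $\mu_t\to0$.
The map $F_t=\exp\circ A_t\colon\R^7\to N$ is a diffeomorphism, and the formula for the differential
of $\exp$ gives
\[
(F_t^*g(t))_y(v,v)=\Big|\,v+\sum_{k=1}^{6}\frac{(-\mu_t(y,\cdot))^k\,v}{(k+1)!}\,\Big|^2 .
\]
The right-hand side is polynomial in $(y,v,\mu_t)$ and equals $|v|^2$ when $\mu_t=0$. So $F_t^*g(t)$
tends to the Euclidean metric, with all derivatives, on compact sets. Take $\Phi_t=F_t\circ F_0^{-1}$.
\end{proof}

For the four examples, \cite{FFM} also describes the solution backwards in time. This information can
be read off from the structure constants.

\begin{proposition}\label{prop:explicit}
The maximal solutions starting at $\varphi_2$ and $\varphi_{12}$ are
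\begin{align*}
\varphi_2(t)&=\varphi_2-\big((1+\tfrac{10}3t)^{3/5}-1\big)e^{124},&& t>-\tfrac3{10},\\
\varphi_{12}(t)&=\varphi_{12}+\big((1+\tfrac13t)^{3/4}-1\big)(e^{135}-e^{236}),&& t>-3 .
\end{align*}
Those starting at $\varphi_4$ and $\varphi_6$ are defined exactly on $(t_{\min},+\infty)$, where
\[
t_{\min}=-\frac32\int_0^1s^{3/2}(2-s^3)^{-5/2}\,ds .
\]
\end{proposition}

\begin{proof}
We let endomorphisms of $\frn^*$ act on forms as derivations. For a monomial $\pm e^{ijk}$ of
$\varphi$, let $E_{ijk}$ be diagonal, with eigenvalue $\frac13$ on $e^i,e^j,e^k$ and $-\frac16$ on the
other $e^l$. Two distinct monomials of $\varphi$ share exactly one index, so $E_{ijk}\varphi$ is that
monomial, with its sign. On $\frm(p,q,b)$ with $pq=0$, the formula $\tau=-*d\psi$ gives
\begin{align*}
\tau&=pe^{25}+qe^{16}-ae^{34}+b(e^{37}-e^{56}),\\
d\tau&=-2a^2e^{124}+2b^2e^{135}+b(ae^{127}+pe^{146}+qe^{245}).
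\end{align*}
So $d\tau=L\varphi$ with $L=2a^2E_{124}+2b^2E_{135}+bM$, where $M$ sends $(e^5,e^6,e^7)$ to
$(-qe^1,pe^2,-ae^4)$ and kills $e^1,\dots,e^4$. Note that $M$ commutes with $d$. On $\frm(c)$,
\[
\tau=2\sqrt3\,c\,(e^{56}-e^{37}),\qquad d\tau=L\varphi,\qquad L=12c^2(E_{135}+E_{236}).
\]

Move the adapted coframe by $(e^k)'=Le^k$. Its structure constants then change by $[d,L]$. So $M$ does
not contribute, and the coefficient of $e^{ij}$ in $de^k$ has logarithmic derivative $w_k-w_i-w_j$,
where the $w_i$ are the diagonal entries of $L$. Both families are therefore preserved, with $p/a$ and
$q/a$ constant and
\[
a'=\tfrac13a(b^2-5a^2),\qquad b'=-\tfrac13b(2a^2+5b^2),\qquad c'=-8c^3 .
\]
Given a solution of these equations, the equation for the coframe is linear, so it can be solved on
the same interval. The form \eqref{phi} in this coframe then solves \eqref{flow}.

For $\frn_2$ we get $b=0$ and $a^2=(1+\frac{10}3t)^{-1}$. Only the monomial $e^{124}$ of $\varphi$
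changes, at logarithmic rate $2a^2$. For $\frn_{12}$ we get $12c^2=\frac14(1+\frac13t)^{-1}$, and only
$e^{135}$ and $e^{236}$ change, at this rate. Integration gives the two formulas.

For $\frn_4$ and $\frn_6$ we have $a(0)=b(0)=1$. The ratio $r=a^2/b^2$ satisfies $r'=2b^2r(2-r)$, while
$(b^2)'=-\frac23b^4(2r+5)$. Hence $b^2=r^{-5/6}(2-r)^{3/2}$ and
\[
t=\frac32\int_1^{r^{1/3}}s^{3/2}(2-s^3)^{-5/2}\,ds .
\]
As $r$ runs over $(0,2)$, $t$ runs over $(t_{\min},+\infty)$. In all four cases $|\tau|\to\infty$ at
the left endpoint, so the intervals are maximal.
\end{proof}

\section{Lie algebras of step four and five}\label{sec:higher}

\begin{theorem}
No closed $G_2$ form on $\frn_8$, $\frn_9$, $\frn_{10}$ or $\frn_{11}$ induces a nilsoliton. Hence
Theorem~\ref{thm:class} holds for all nonabelian nilpotent Lie algebras.
\end{theorem}

\begin{proof}
The algebra $\frn_9$, which is $1.1(iv)$ in \cite[Table 1]{Fe}, has no nilsoliton. The other three are
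\begin{align*}
\frn_8&=(0,0,e^{12},e^{13},e^{23},e^{15}+e^{24},e^{16}+e^{34}),\\
\frn_{10}&=(0,0,e^{12},0,e^{13}+e^{24},e^{14},e^{46}+e^{34}+e^{15}+e^{23}),\\
\frn_{11}&=\big(0,0,2e^{12},0,2e^{13}-\sqrt2e^{14},2e^{23}+\sqrt2e^{24},\\
&\qquad e^{16}+e^{25}+\sqrt2e^{34}+\sqrt3(e^{15}-e^{26})\big).
\end{align*}
The last is obtained from
$(0,0,f^{12},0,f^{13},f^{24}+f^{23},f^{25}+f^{34}+f^{15}+f^{16}-3f^{26})$ by the coframe
\[
\big(f^2,\ -\tfrac1{\sqrt3}f^1,\ \tfrac1{\sqrt3}(2f^3+f^4),\ -\sqrt{\tfrac23}f^4,\
\tfrac4{\sqrt3}f^6,\ -\tfrac43f^5,\ -\tfrac43f^7\big).
\]
These three algebras are graded by the derivations
\[
D_0=\diag(1,2,3,4,5,6,7),\quad \diag(1,2,3,2,4,3,5),\quad \diag(1,1,2,2,3,3,4),
\]
respectively. Let $V_k$ be the subspace of weight $k$. By \eqref{ric}, $\sum(e^i)^2$ is a nilsoliton
on $\frn_8$ and $\frn_{11}$, with $\Ric=\frac12D_0-\frac52I$ and $\Ric=4D_0-11I$. The algebra
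$\frn_{10}$ is $1.3(i_1)$ in \cite[Table 1]{Fe}; it has rank one and pre-Einstein derivation
$\frac5{17}D_0$. By \cite[Theorem 1]{Nk}, the symmetric derivation $D$ of a nilsoliton is conjugate,
by an automorphism, to a positive multiple of the pre-Einstein derivation. So on $\frn_{10}$ we may
assume that the $V_k$ are orthogonal and $|e_7|=1$. Nothing more about this nilsoliton will be needed.

Suppose that a closed $G_2$ form $\varphi$ induces one of these metrics. Write
$\varphi=e^7\wedge\omega+\rho$ with $\omega,\rho$ forms on $\frh=\langle e_1,\dots,e_6\rangle$. By
\eqref{phi}, $\omega$ is the K\"ahler form of an orthogonal complex structure $J$ on $\frh$, and $\rho$
is the real part of a complex volume form. Since $e_7$ is central, $d\omega=0$ and
$d\rho=-de^7\wedge\omega$. Differentiating $\omega\wedge\rho=0$ gives $de^7\wedge\omega^2=0$, that is,
\begin{equation}\label{primitive}
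\langle de^7,\omega\rangle=0 .
\end{equation}
Moreover $d$ preserves weights, so every homogeneous component of $\varphi$ is closed.

\emph{The algebra $\frn_8$.} The closed $2$-forms on $\frh$ are spanned by
\[
e^{12},\ e^{13},\ e^{14},\ e^{23},\ e^{25},\ e^{15}+e^{24},\ e^{16}+e^{34},\ e^{26}-e^{35}.
\]
By \eqref{primitive}, $e^{16}+e^{34}$ does not occur in $\omega$. So $Je_6=\pm e_2$, and then
$\omega=\pm e^{14}\pm(e^{26}-e^{35})$. Each monomial of $\rho$ thus has one index in each of $\{1,4\}$,
$\{2,6\}$, $\{3,5\}$. The component of $\varphi$ of weight $10$ is a multiple of $e^{136}$. That of
weight $12$ is a combination of $e^{156}$ and the closed form $e^{147}$. Neither $e^{136}$ nor
$e^{156}$ is closed, so neither occurs. Hence $\iota_{e_6}\iota_{e_1}\varphi=0$, contrary to (b).

\emph{The algebra $\frn_{10}$.} The $2$-forms on $\frh$ of weight at least $6$ are spanned by
$e^{25},e^{45},e^{36},e^{35},e^{56}$, whose differentials are linearly independent. So none of them
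occurs in $\omega$, and orthogonality gives $JV_4=V_1$ and $JV_3=V_2$. Thus $\omega$ has weight $5$
and $\rho=e^1\wedge\sigma_1+e^5\wedge\sigma_2$, with $\sigma_1,\sigma_2$ nondegenerate $2$-forms on
$V_2\oplus V_3=\langle e_2,e_4,e_3,e_6\rangle$. The component of $\varphi$ of weight $8$ is a multiple
of $e^{245}$, which is not closed, so it vanishes. The component of weight $9$ is
\[
e^5\wedge(x_1e^{23}+x_2e^{34}+x_3e^{26}+x_4e^{46}).
\]
The part of its differential not involving $e^5$ is $e^{13}\wedge(x_3e^{26}+x_4e^{46})$, so
$x_3=x_4=0$. Then $e^3$ divides $\sigma_2$, which is therefore degenerate, a contradiction.

\emph{The algebra $\frn_{11}$.} The $2$-forms on $\frh$ of weight at least $5$ are spanned by
$e^{35},e^{36},e^{45},e^{46},e^{56}$, whose differentials are linearly independent. So $JV_3=V_1$ and
$JV_2=V_2$. Hence $\omega=\varepsilon e^{34}+\sum x_{ij}e^{ij}$, where $\varepsilon=\pm1$ and
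$(x_{ij})$, $i\in\{1,2\}$, $j\in\{5,6\}$, is an orthogonal matrix. From
\[
0=d\omega=2(x_{25}-x_{16})e^{123}+\big(2\varepsilon-\sqrt2(x_{16}+x_{25})\big)e^{124}
\]
we get $x_{16}=x_{25}=\varepsilon/\sqrt2$, and so $x_{15}=-x_{26}=\pm1/\sqrt2$. Then
$\langle de^7,\omega\rangle=2\sqrt2\,\varepsilon\pm\sqrt6\ne0$, contrary to \eqref{primitive}.
\end{proof}

\end{document}
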